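\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\htt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Summation formulas for mock modular forms of exponential growth]{Summation formulas for mock modular forms: exponential growth and the exact range of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beckwith, Diamantis, Gupta, Rolen and Thalagoda proved a Bessel series formula for Riesz means of large order $\rho$ of the coefficients of harmonic Maass forms of polynomial growth. We extend it to every real $\rho$ and to forms of exponential growth, which include the mock theta functions and the generating function of partitions. The series are always summable by a method of Lindel\"of type, and they are Abel summable precisely when the length of the sum exceeds the order of the pole at infinity. For forms of polynomial growth we find the optimal range of convergence, and of Ces\`aro summability of each order, in every weight. This settles two questions of those authors about Hurwitz class numbers.
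\end{abstract}

\maketitle

\section{Introduction}
The main theorem of Beckwith, Diamantis, Gupta, Rolen and Thalagoda \cite[Theorem 4.1]{BDGRT} expresses the Riesz means of the coefficients of a mock modular form through series of Bessel functions. It has two hypotheses: the form has polynomial growth, and the order $\rho$ of the mean is large. We remove both, and we determine how strong a method of summation the series then require. Two examples come first, and the general results follow in Section~\ref{sec:general}.

\subsection{Motivating examples: class numbers and partitions}
Let $H(n)$ be the Hurwitz class number, with $H(0)=-\frac1{12}$. Zagier \cite{Za} showed that its generating function is mock modular of weight $\frac32$. The corresponding summation formula was obtained for $\rho>0$ in \cite[Theorem 6.3]{BDGRT}. On numerical grounds, it is suggested in \cite[\S6.1.1]{BDGRT} that this range may be the largest possible, and that Ces\`aro means may reach smaller $\rho$. Both suggestions are correct.

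\begin{theorem*}
Let $\rho>-1$ and $x>0$, with $x\notin\Z$ if $\rho\le0$. The identity
\begin{multline}\label{eq:Hur}
\sum_{0\le n<x}H(n)\frac{(x-n)^\rho}{\Gamma(\rho+1)}+\frac14\int_0^x\frac{(x-u)^\rho}{\Gamma(\rho+1)}\coth(\pi\sqrt u)\,du\\
=\frac{\pi^{3/2}x^{\rho+3/2}}{24\,\Gamma(\rho+\frac52)}-\frac1{2\pi^\rho}\sum_{n\ge1}H(4n)\Big(\frac xn\Big)^{\frac{2\rho+3}4}J_{\rho+\frac32}(2\pi\sqrt{nx})
\end{multline}
holds with Ces\`aro summation of order $r\ge0$ if and only if $\rho+r>0$. For $\rho\le0$ the series diverges at every $x>0$.
\end{theorem*}

Versions of \eqref{eq:Hur} with smooth test functions are known; see Chamizo and Iwaniec \cite{CI} and Jia, Luo, Song and Xiong \cite{JLSX}. Those papers estimate the error term at $\rho=0$, a problem that we do not pursue.

Most mock modular and weakly holomorphic forms have coefficients as large as $e^{C\sqrt n}$, so their Bessel series have exponentially large terms. The formula survives nevertheless. For the partition function $p(n)$ and $\rho=0$ it takes the following form.

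\begin{theorem*}
Let $x>0$ with $x\notin\Z$. If $x>1$, then
\begin{equation}\label{eq:part}
\sum_{24n-1<x}p(n)=\frac{\sqrt{12}}{\pi\sqrt x}\,\lim_{q\to1^-}\sum_{n\ge0}p(n)\cos\Big(\frac\pi6\sqrt{(24n-1)x}\Big)q^n .
\end{equation}
If $x<1$, the limit does not exist.
\end{theorem*}

\subsection{The general summation formula}\label{sec:general}
For holomorphic modular forms, Bessel series for Riesz means are classical. Hardy and Landau \cite{HL} and Oppenheim \cite{Op} studied their convergence and summability for sums of squares. Chandrasekharan and Narasimhan \cite[Theorems III and IV]{CN} treated Hecke's functional equation in general, and Berndt \cite{Be} gave another proof of their convergence theorem. For harmonic Maass forms, Diamantis, Lee, Raji and Rolen \cite{DLRR} proved a summation formula of a different kind, involving test functions. Beckwith and Karmakar \cite{BK} carried the method of \cite{BDGRT} over to sesquiharmonic forms, again of polynomial growth.

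Let $f$ be a harmonic Maass form of weight $k$ and level $N$, whose shadow is a holomorphic modular form (Definition~\ref{def:hmf}). Let $a^\pm(n)$ be its coefficients, and let $b^\pm(n)$ be those of its image under the Fricke involution. The summation formula is
\begin{multline}\label{eq:main}
\sum_{n<x}a^+(n)G^+_\rho(n,x)+\sum_{0\le n<x}a^-(n)G^-_\rho(n,x)\\
=i^k\sum_{n\gg-\infty}b^+(n)K^+_\rho(n,x)+i^k\sum_{n\ge0}b^-(n)K^-_\rho(n,x).
\end{multline}
Here $G_\rho^+(n,x)=(x-n)^\rho/\Gamma(\rho+1)$, the kernel $K^+_\rho$ is a normalized Bessel function of order $\rho+k$, and $G_\rho^-$, $K_\rho^-$ are integrals of such functions (Section~\ref{sec:kernels}). For polynomial growth and large $\rho$, this is \cite[Theorem 4.1]{BDGRT}.\footnote{The terms with $n=0$ make up the function $Q_\rho$ of \cite{BDGRT}. The two Bessel series are printed there with the factor $-i^k$. The sign should be $+$, as one sees from the Jacobi theta function with $\rho=0$, where \eqref{eq:main} is the Fourier series of the sawtooth.} The methods of summation below are defined in Section~\ref{sec:methods}, and the full statements are Theorems~\ref{thm:all} and~\ref{thm:range}.

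\begin{theorem*}
Let $\rho\in\R$ and $x>0$, with $x\notin\Z$.
\begin{enumerate}
\item For every $f$, formula \eqref{eq:main} holds with Lindel\"of summation.
\item It holds with Abel summation if and only if $x$ exceeds the order of the pole of $f$ at $\infty$.
\item If $f$ has polynomial growth, it holds with Ces\`aro summation of order $r\ge0$ whenever
\begin{equation}\label{eq:rhok}
\rho+r>\rho_k:=\max\{k-\tfrac32,\ \tfrac12-k,\ \tfrac12-2k\}.
\end{equation}
This condition is also necessary if the dominant constant term of $f$ at $\infty$ is nonzero.
\end{enumerate}
\end{theorem*}

The case $r=0$ of (3) is ordinary convergence. For $k<1$, the range in \cite{BDGRT} is at best $\rho>\frac52-2k$. We replace it by $\rho>\frac12-2k$ for $k\le0$, and by $\rho>0$ for $k=\frac12$. For $k\ge1$, our range agrees with that of \cite{CN} for theta series, and with that of \cite[Theorem 6.3]{BDGRT} for class numbers. The divergence outside \eqref{eq:rhok} is an analogue of the Pinsky phenomenon for multiple Fourier series; see \cite{KN}.

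For $k\le0$ we also find the exact range of convergence when the dominant constant term vanishes, so the range is known for every form of polynomial growth in these weights. For $k>0$ we obtain only a sufficient condition in that case. The exact answer then depends on open lattice point problems (Remark~\ref{rem:open}).

The proof first separates the holomorphic part of $f$ from the rest by a period integral, as in the work of Zwegers \cite{Zw}. The result is a modular relation with a residual function, in the spirit of Bochner \cite{Bo}. The main step is an exact formula for the Abel means of the Bessel series. In it, $a^+(n)$ carries a weight that decays like a Gaussian in $\sqrt n$, and this overcomes the growth of the coefficients.

Section~\ref{sec:prelim} contains analytic preliminaries, and Section~\ref{sec:hmf} derives the modular relations. Their Bessel series are summed in Section~\ref{sec:bessel}. The main theorems are proved in Section~\ref{sec:main}, and the examples are worked out in Section~\ref{sec:appl}.

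\section{Analytic preliminaries and the kernels}\label{sec:prelim}
Throughout, $c>0$ is a parameter, powers take their principal values, and $C$ is a constant that may change from line to line.

\subsection{Methods of summation}\label{sec:methods}
Put $\lambda(u)=\sqrt u\log(1+\sqrt u)$, and suppose that $c_n\ll e^{C\sqrt n}$. We call $\sum_{n\ge1}c_n$ summable to $S$ in the sense of \emph{Ces\`aro} $(C,r)$, of \emph{Abel}, or of \emph{Lindel\"of} if, respectively,
$$
\lim_{M\to\infty}\sum_{n<M}c_n\Big(1-\frac nM\Big)^r=S,\qquad
\lim_{t\to0^+}\sum_{n}c_ne^{-tn}=S,\qquad
\lim_{\delta\to0^+}\sum_{n}c_ne^{-\delta\lambda(n)}=S.
$$
Finitely many terms with $n\le0$ are added as they stand. In the first limit $M$ is real and $r\ge0$; this is M.~Riesz's equivalent form of Ces\`aro's method. It implies Abel summability to the same sum, and also $c_n=o(n^r)$ \cite[Chapter V]{Ha}. The third is Lindel\"of's method, adapted to the frequencies $\sqrt n$.

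\begin{lemma}\label{lem:sub}
There are probability measures $\pi_\delta$ on $(0,\infty)$ with $\int e^{-tu}\,d\pi_\delta(t)=e^{-\delta\lambda(u)}$ for $u\ge0$. If $\Phi$ is bounded and continuous on $(0,\infty)$ and $\Phi(0^+)$ exists, then $\int\Phi\,d\pi_\delta\to\Phi(0^+)$ as $\delta\to0^+$. In particular, Abel summability implies Lindel\"of summability to the same sum.
\end{lemma}
\begin{proof}
If $\Im u>0$, both $\sqrt u$ and $\log(1+\sqrt u)$ lie in the first quadrant, so $\Im\lambda(u)>0$. A nonnegative function on $[0,\infty)$ that extends to a holomorphic self-map of the upper half-plane is a Bernstein function, and then $e^{-\delta\lambda}$ is the Laplace transform of a positive measure $\pi_\delta$ \cite[Theorems 6.2 and 5.2]{SSV}. It has mass one since $\lambda(0)=0$, and no atom at $0$ since $\lambda(u)\to\infty$. Finally, $\pi_\delta([\varepsilon,\infty))\le(1-e^{-\delta\lambda(1)})/(1-e^{-\varepsilon})\to0$ for each $\varepsilon>0$.
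\end{proof}

The next lemma will be used to prove divergence.

\begin{lemma}\label{lem:block}
If $\sum c_n$ is summable $(C,r)$, then $\sum_nc_nw((n-M)/\sqrt M)=o(M^{r/2})$ as $M\to\infty$. This holds uniformly over any family of smooth functions $w$, supported in $[0,1]$, whose derivatives of each order are uniformly bounded.
\end{lemma}
\begin{proof}
Add a term $c_0$ that makes the sum zero. Then $F(u):=\sum_{0\le n<u}c_n(u-n)^r=o(u^r)$. Put $\ell=\lfloor r\rfloor+2$ and
$$
w_1(t)=\frac{(-1)^\ell}{\Gamma(r+1)\Gamma(\ell-r-1)}\int_t^\infty(v-t)^{\ell-r-2}w^{(\ell)}(v)\,dv .
$$
This function vanishes for $t>1$, and it is $O((1+|t|)^{-r-2})$ by integration by parts. The beta integral and Taylor's formula give $w(t)=\int_t^\infty(v-t)^rw_1(v)\,dv$. Hence the sum in the lemma equals $M^{-r/2}\int_{-\infty}^1F(M+v\sqrt M)w_1(v)\,dv$, and dominated convergence applies.
\end{proof}

\subsection{Residual functions}
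We call $P$ \emph{residual} if it is holomorphic on $\mathbb C\setminus(-\infty,0]$ and $P(s)\ll|s|^C+|s|^{-C}$ in the sector $|\arg s|\le\frac{3\pi}4$. Let $\mathcal C$ be the contour that comes in along $\arg s=-\frac{3\pi}4$, passes to the right of $0$ on a circular arc, and leaves along $\arg s=\frac{3\pi}4$. For $\rho\in\R$ and $x>0$ put
$$
[P]_\rho(x)=\frac1{2\pi i}\int_{\mathcal C}e^{xs}s^{-\rho-1}P(s)\,ds .
$$

\begin{lemma}\label{lem:res}
The function $[P]_\rho$ is real-analytic on $(0,\infty)$, is $O(x^{\rho+C}+x^{\rho-C})$, and satisfies $[P]_{\rho+1}'=[P]_\rho$. For large $\rho$ its Laplace transform is $s^{-\rho-1}P(s)$. If $P(s)=\sum_jp_js^{-\alpha_j}+O(1)$ as $s\to0$ in the sector, the sum being finite, then
$$
[P]_\rho(x)=\sum_j\frac{p_jx^{\rho+\alpha_j}}{\Gamma(\rho+\alpha_j+1)}+O(x^\rho)\qquad(x\ge1).
$$
\end{lemma}
\begin{proof}
We may differentiate under the integral sign. The estimates follow on giving the arc radius $1/x$, and the powers of $s$ are evaluated by Hankel's integral for $1/\Gamma$. For real $s_0$ to the right of $\mathcal C$ and large $\rho$, the Laplace transform at $s_0$ is $\frac1{2\pi i}\int_{\mathcal C}s^{-\rho-1}P(s)(s_0-s)^{-1}ds$. Now close the contour to the right.
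\end{proof}

\subsection{The kernels}\label{sec:kernels}
For $\nu,u\in\R$ and $x>0$, let
\begin{equation}\label{eq:J}
\cJ_\nu(u,x)=\frac1{2\pi i}\int_{\mathcal C}e^{xs-c^2u/s}s^{-\nu-1}ds=\sum_{j\ge0}\frac{(-c^2u)^jx^{\nu+j}}{j!\,\Gamma(\nu+j+1)}.
\end{equation}
For $u>0$ this equals $(x/c^2u)^{\nu/2}J_\nu(2c\sqrt{ux})$. For $\nu>-1$ its Laplace transform in $x$ is $s^{-\nu-1}e^{-c^2u/s}$. Given a weight $k$, we set
\begin{align*}
G^+_\rho(n,x)&=\frac{(x-n)^\rho}{\Gamma(\rho+1)},&
K^+_\rho(n,x)&=c^k\cJ_{\rho+k}(n,x),\\
G^-_\rho(0,x)&=\frac{(2\pi)^{k-1}x^{\rho+k-1}}{\Gamma(\rho+k)},&
K^-_\rho(0,x)&=\frac{(2\pi)^{k-1}c^{2-k}x^{\rho+1}}{\Gamma(\rho+2)},\\
G^-_\rho(n,x)&=\int_n^x\frac{(x-u)^{\rho+k-1}}{\Gamma(\rho+k)(n+u)^k}\,du,&
K^-_\rho(n,x)&=c^{2-k}\int_n^\infty\frac{\cJ_{\rho+1}(u,x)}{(n+u)^k}\,du,
\end{align*}
where $n>0$ in the last line, and $G_\rho^\pm(n,x)=0$ for $x\le n$. The two integrals converge for $\rho>-k$ and $\rho>-\frac12-2k$, respectively. For other $\rho$ we define them by analytic continuation. For the first this is given by
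$$
G^-_\rho(n,x)=\frac{(x-n)^{\rho+k}}{(2n)^k\,\Gamma(\rho+k+1)}\,{}_2F_1\Big(k,1;\rho+k+1;\frac{n-x}{2n}\Big),
$$
and for the second by \eqref{eq:Kcont} below. Both expressions are entire in $\rho$. For every kernel, differentiation in $x$ replaces $\rho$ by $\rho-1$ (away from $x=n$ in the case of $G^\pm_\rho$). This is clear for large $\rho$, and it persists under continuation.

We say that a real function $K(u,x)$ \emph{oscillates with order} $\gamma$ if, for $u\gg1$,
$$
K(u,x)=\sum_\pm e^{\pm2ic\sqrt{ux}}V_\pm(u,x),\qquad\partial_u^jV_\pm\ll_ju^{-\gamma-j}\quad(j\ge0),
$$
and $u^\gamma V_\pm$ tend to nonzero limits as $u\to\infty$, all locally uniformly in $x>0$.

\begin{lemma}\label{lem:osc}
The function $K_\rho^+(u,x)$ oscillates with order $\frac{\rho+k}2+\frac14$, and $u^{k-1}K^-_\rho(u,x)$ oscillates with order $\frac\rho2+\frac54$.
\end{lemma}
\begin{proof}
In terms of Hankel functions,
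\begin{equation}\label{eq:Hankel}
2J_\nu(z)=\sum_\pm e^{\pm iz}h^\pm_\nu(z),\qquad h_\nu^\pm(z)\sim\Big(\frac2{\pi z}\Big)^{1/2}e^{\mp\pi i(2\nu+1)/4}
\end{equation}
as $z\to\infty$ in $|\arg z|\le\frac{3\pi}4$, where $h_\nu^\pm$ is holomorphic \cite[\S10.17]{DLMF}. With Cauchy's estimates this proves the first claim.

For the second, put $z=2c\sqrt{ux}$, write the variable of integration as $ut^2$, and turn the paths by Jordan's lemma. This gives
\begin{equation}\label{eq:Kcont}
u^{k-1}K^-_\rho(u,x)=c^{2-k}\Big(\frac x{c^2u}\Big)^{\frac{\rho+1}2}\sum_\pm\int_1^{1\pm i\infty}\frac{e^{\pm izt}h^\pm_{\rho+1}(zt)}{(1+t^2)^kt^\rho}\,dt .
\end{equation}
Put $t=1\pm iv$, so that $e^{\pm izt}=e^{\pm iz}e^{-zv}$. Each integral is then $e^{\pm iz}$ times a function that is holomorphic in $|\arg z|<\frac\pi4$ and asymptotic there to $\pm i2^{-k}z^{-1}h^\pm_{\rho+1}(z)$. Cauchy's estimates finish the proof.
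\end{proof}

\section{Harmonic Maass forms and modular relations}\label{sec:hmf}
\subsection{Notation}
Let $k\in\frac12\Z$, let $\chi$ be a Dirichlet character modulo $N$, and suppose that $4\mid N$ if $k\notin\Z$. We write $y=\Im\tau$ and $q=e^{2\pi i\tau}$. The slash operator $|_k$, the Laplacian $\Delta_k$ and $\xi_k=2iy^k\overline{\partial_{\bar\tau}}$ are as in \cite[\S3.1]{BDGRT}.

\begin{defn}\label{def:hmf}
The space $H_k(N,\chi)$ consists of the smooth functions $f$ on the upper half-plane such that $f|_k\gamma=\chi(\gamma)f$ for $\gamma\in\Gamma_0(N)$, $\Delta_kf=0$, $f$ has at most linear exponential growth at each cusp, and $\xi_kf$ is holomorphic at each cusp.
\end{defn}

This space contains the harmonic Maass forms in the usual sense \cite{BF,BFOR}, for which $\xi_kf$ is a cusp form. It also contains the space $H_k^{\rm Eis}(N,\chi)$ of forms of polynomial growth. We write
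$$
f(\tau)=\sum_{n\ge-m}a^+(n)q^n+a^-(0)y^{1-k}+\sum_{n\ge1}a^-(n)\Gamma(1-k,4\pi ny)q^{-n},
$$
with $m\ge0$ minimal, and call $m$ the order of the pole at $\infty$. The form
$$
g(\tau)=f|w_N(\tau)=N^{k/2}(N\tau)^{-k}f(-1/N\tau)
$$
lies in $H_k(N,\chi')$ for some $\chi'$, and its coefficients are denoted by $b^\pm(n)$. As in \cite{BDGRT}, in weight one we assume that these two expansions contain no term $\log y$, and we put $a^-(0)=b^-(0)=0$.

Let $\htt(\tau)=\max_{\gamma\in\mathrm{SL}_2(\Z)}\Im\gamma\tau$, which is at most $1/y$ for $y\le1$. The invariant function $y^{k/2}|f|$ is $O(e^{C\htt(\tau)})$. Computing Fourier coefficients at height $n^{-1/2}$ gives $a^+(n),b^+(n)\ll e^{C\sqrt n}$. If $f$ has polynomial growth, the height $1/n$ gives polynomial bounds. Put
$$
a_1(0)=(k-1)(4\pi)^{k-1}a^-(0),\qquad a_1(n)=n^{1-k}a^-(n)\quad(n\ge1),
$$
and define $b_1(n)$ likewise. Then
\begin{equation}\label{eq:shadow}
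2iy^k\partial_{\bar\tau}f=(4\pi)^{1-k}\sum_{n\ge0}a_1(n)\bar q^{\,n}.
\end{equation}
Thus, up to conjugation and a constant, the $a_1(n)$ are the coefficients of the holomorphic form $\xi_kf$ of weight $2-k$. In particular they are polynomially bounded.

\subsection{Separating the holomorphic part}
\begin{defn}
Let $a(n)$ and $b(n)$, $n\gg-\infty$, be $O(e^{C\sqrt{|n|}})$. They satisfy a \emph{modular relation} of weight $\kappa$ with residual function $P$ if the series $A(s)=\sum a(n)e^{-ns}$ and $B(s)=\sum b(n)e^{-ns}$ satisfy
\begin{equation}\label{eq:rel}
A(s)=(c/s)^\kappa B(c^2/s)+P(s)\qquad(\Re s>0).
\end{equation}
The relation is \emph{tempered} if both sequences vanish for $n<0$ and are polynomially bounded. Its \emph{density} is then $D=[Q]_{-1}$, where $Q(s)=(c/s)^\kappa(a(0)-P(c^2/s))$.
\end{defn}

For relations attached to $f$ we take $c=2\pi/\sqrt N$. For $u>0$ and $s\notin(-\infty,0]$ put
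$$
E_f(s,u)=a^-(0)\Big(\frac{s+u}{4\pi}\Big)^{1-k}+\int_u^\infty(s+t)^{-k}\sum_{n\ge1}a_1(n)e^{-nt}\,dt .
$$
For $s>0$ we have $\Gamma(1-k,2ns)e^{ns}=n^{1-k}\int_s^\infty(s+t)^{-k}e^{-nt}dt$. Hence $E_f(s,s)$ is the nonholomorphic part of $f(is/2\pi)$.

\begin{proposition}\label{prop:rel}
Let $f\in H_k(N,\chi)$.
\begin{enumerate}
\item The sequences $a_1(n)$ and $-i^kb_1(n)$ satisfy a tempered modular relation of weight $2-k$ with residual function $0$.
\item The function
\begin{equation}\label{eq:P}
P(s)=i^k(c/s)^kE_g(c^2/s,c^2/u)-E_f(s,u)
\end{equation}
is residual and independent of $u$. The sequences $a^+(n)$ and $i^kb^+(n)$ satisfy a modular relation of weight $k$ with residual function $P$.
\item If $f$ has polynomial growth, the relation in \textup{(2)} is tempered. For $j\ge0$ and $u\ge1$ its density satisfies
$$
D^{(j)}(u)=\frac{c^ka^+(0)}{\Gamma(k-j)}u^{k-1-j}+\frac{c^{2-k}(4\pi)^{k-1}a^-(0)}{\Gamma(1-j)}u^{-j}+O(u^{-1-j}).
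$$
\end{enumerate}
\end{proposition}
\begin{proof}
We have $f(\tau)=i^{2k}N^{-k/2}\tau^{-k}g(-1/N\tau)$. Apply $2iy^k\partial_{\bar\tau}$, use \eqref{eq:shadow}, and put $\tau=is/2\pi$. With $A_1(s)=\sum_{n\ge0} a_1(n)e^{-ns}$ and $B_1$ defined likewise, we obtain
$$
A_1(s)=-i^k(c/s)^{2-k}B_1(c^2/s).
$$
This proves (1).

Since $\partial_uE_f(s,u)=-(s+u)^{-k}A_1(u)$, the derivative of \eqref{eq:P} with respect to $u$ is, for $s>0$,
$$
(s+u)^{-k}\big(i^k(c/u)^{2-k}B_1(c^2/u)+A_1(u)\big)=0 .
$$
Taking $u=c$ shows that $P$ is residual, because $|s+t|\asymp|s|+t$ for $t>0$ and $s$ in the sector. Taking $u=s>0$, and using $f(is/2\pi)=i^k(c/s)^kg(ic^2/2\pi s)$, gives \eqref{eq:rel} for real $s$, and hence for $\Re s>0$. This proves (2).

For (3), we have
\begin{align*}
Q(s)&=a^+(0)(c/s)^k+(c/s)^kE_f(c^2/s,c)-i^kE_g(s,c)\\
&=a^+(0)(c/s)^k+c^{2-k}(4\pi)^{k-1}a^-(0)s^{-1}+O(1)
\end{align*}
as $s\to0$ in the sector. Now apply Lemma~\ref{lem:res} with $\rho=-1-j$.
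\end{proof}

\subsection{Short sums of coefficients}
The following estimate replaces the pointwise coefficient bounds assumed in \cite{BDGRT}.

\begin{lemma}\label{lem:short}
Let $h\in H_\kappa^{\rm Eis}(N,\chi)$ have holomorphic part $\sum b(n)q^n$, and put $\mu=\max\{\kappa-1,0\}$. For every $\varepsilon>0$ we have
\begin{equation}\label{eq:short}
\sum_{M<n\le M+Y}b(n)\ll M^{\theta+\varepsilon}\qquad(M\ge2,\ 0<Y\le\sqrt M)
\end{equation}
with $\theta=\mu+\frac12$. If $y^{\kappa/2}|h|\ll\htt^{1/2}$ near the cusp $0$, we may take $\theta=\max\{\mu,\frac\kappa2\}$.
\end{lemma}
\begin{proof}
Put $\tau=v+iy$ with $y=1/M$. The sum equals $\int_{-1/2}^{1/2}h(\tau)\sum_{M<n\le M+Y}q^{-n}\,dv$, and the inner sum is $O(\min\{\sqrt M,|v|^{-1}\})$. It therefore suffices to bound $U^{-1}\int_{-U}^U|h(\tau)|\,dv$ for $M^{-1/2}\le U\le1$.

The expansions at the cusps give $|h(\tau)|\ll M^{\kappa/2+\varepsilon}\htt(\tau)^\sigma$, where $\sigma=\max\{\frac\kappa2,1-\frac\kappa2\}\ge\frac12$. If $\htt(\tau)>1$, then $\htt(\tau)=y|d\tau-a|^{-2}$ for coprime integers $a,d$ with $1\le d\le\sqrt M$ and $|a|\le2dU$. Each such pair contributes $O(M^{\sigma-1+\varepsilon}d^{-2\sigma})$ to $\int_{-U}^U\htt^\sigma dv$. The pairs with $a\ne0$, together with the set where $\htt\le1$, contribute
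$$
\ll U+UM^{\sigma-1+\varepsilon}\sum_{d\le\sqrt M}d^{1-2\sigma}\ll UM^{2\varepsilon}(1+M^{\sigma-1}).
$$
The pair $(a,d)=(0,1)$ contributes $O(UM^{\sigma-1/2+\varepsilon})$. Under the additional hypothesis we may replace $\sigma$ by $\frac12$ for this pair. Since $\frac\kappa2+\sigma-1=\mu$ and $\frac\kappa2\le\mu+\frac12$, both claims follow.
\end{proof}

\section{The Bessel series of a modular relation}\label{sec:bessel}
\subsection{Abel and Lindel\"of summation}
\begin{proposition}\label{prop:abel}
Suppose that \eqref{eq:rel} holds, and let $m\ge0$ be minimal such that $a(n)=0$ for $n<-m$. Let $\rho\in\R$ and $x>0$, with $x\notin\Z$ or $\rho>0$. Then
\begin{equation}\label{eq:plus}
c^\kappa\sum_nb(n)\cJ_{\rho+\kappa}(n,x)=\sum_{n<x}a(n)\frac{(x-n)^\rho}{\Gamma(\rho+1)}-[P]_\rho(x)
\end{equation}
in the sense of Lindel\"of. If $x>m$, it holds in the sense of Abel. If $x<m$ and $x\notin\Z$, the Abel means are unbounded.
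\end{proposition}
\begin{proof}
\textbf{Step 1: an exact formula for the Abel means.} Put $\nu=\rho+\kappa$. For $T\ge1$ let
$$
S(T)=c^\kappa\sum_nb(n)\cJ_\nu(n,x)e^{-nc^2/T}.
$$
Let $\mathcal D_R$ run from $-\infty$ to $-R$ below the real axis, once around $|z|=R$, and back to $-\infty$ above the axis. In \eqref{eq:J} we may take the path $s=T(z-1)$, $z\in\mathcal D_R$, for any $R>1$. On this path
$$
\sigma:=\Big(\frac1s+\frac1T\Big)^{-1}=T\Big(1-\frac1z\Big)=\frac sz
$$
stays in a compact subset of the right half-plane. We may therefore sum under the integral sign, which produces the factor $B(c^2/\sigma)$. By \eqref{eq:rel}, $(c/s)^\kappa B(c^2/\sigma)=z^{-\kappa}(A(\sigma)-P(\sigma))$. Hence
\begin{equation}\label{eq:ST}
S(T)=\sum_na(n)I_n(T)-I(P,T),
\end{equation}
where
\begin{align*}
I(P,T)&=\frac1{2\pi i}\int e^{xs}s^{-\rho-1}z^{-\kappa}P(\sigma)\,ds,\\
I_n(T)&=\frac{T^{-\rho}}{2\pi i}\int_{\mathcal D_R}e^{T\psi(z)}(z-1)^{-\rho-1}z^{-\kappa}dz,\qquad\psi(z)=xz+\frac nz-x-n .
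\end{align*}
The radius $R>1$ may now be chosen separately for each $n$.

If $\Im s>0$, then $0<\arg\sigma<\arg s$, and symmetrically if $\Im s<0$. Also $\sigma\to T$ as $s\to\infty$. So the path in $I(P,T)$ can be moved back to $\mathcal C$, with an arc of radius $1$. There $|\arg\sigma|\le\frac{3\pi}4$ and $2^{-1/2}\le|z|\le1+|s|$. Dominated convergence gives
\begin{equation}\label{eq:IP}
I(P,T)\to[P]_\rho(x)\qquad(T\to\infty).
\end{equation}

\textbf{Step 2: the integrals $I_n(T)$.} On the circle we have
$$
\Re\psi(Re^{i\phi})=(xR+n/R)\cos\phi-x-n .
$$

(a) Let $n>x$, and take $R=\sqrt{n/x}$. Then $\Re\psi\le-(\sqrt n-\sqrt x)^2$ on the circle, and $\psi\le-x|z|-x-n$ on the straight parts. Thus $I_n(T)\ll T^{-\rho}n^Ce^{-T(\sqrt n-\sqrt x)^2}$, uniformly in $n$. Since $a(n)\ll e^{C\sqrt n}$, it follows that $\sum_{n>x}a(n)I_n(T)\to0$.

(b) Let $n=x$, so that $\rho>0$, and take $R=1+T^{-1/2}$. On the circle $T\Re\psi\le x$, and $\int|z-1|^{-\rho-1}|dz|\ll T^{\rho/2}$. The straight parts are as in (a). So $I_n(T)\ll T^{-\rho/2}\to0$.

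(c) Let $|n|<x$, and choose $R_0<1$ with $xR_0^2>|n|$. Deform the path into the two halves of $\mathcal D_{R_0}$, joined by a loop that runs along both sides of $[R_0,1]$ and around $|z-1|=1/T$. We have $xR_0+n/R_0>0$, and $\psi'(z)\ge x-|n|R_0^{-2}>0$ for real $z$ with $|z|\ge R_0$. So $\Re\psi\le\psi(R_0)<\psi(1)=0$ on $\mathcal D_{R_0}$, and its contribution is exponentially small. On the loop, in the variable $s$, the integrand is $e^{s(x-n/z)}s^{-\rho-1}z^{-\kappa}$. Here $x-n/z\ge x-|n|/R_0>0$ for $z\in[R_0,1]$. By dominated convergence and Hankel's integral,
$$
I_n(T)\to(x-n)^\rho/\Gamma(\rho+1).
$$

(d) Let $n<-x$, and take $R=\sqrt{|n|/x}$. On the circle $\psi=|n|-x+2i\sqrt{|n|x}\sin\phi$. On the straight parts $\psi\le|n|-x-x(|z|-R)$. The stationary points $\phi=\pm\frac\pi2$ give conjugate contributions, so
$$
I_n(T)=T^{-\rho-\frac12}e^{T(|n|-x)}\Big(C_n\cos\big(2T\sqrt{|n|x}+\phi_n\big)+O(T^{-1/2})\Big)
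$$
with $C_n\ne0$ and $\phi_n\in\R$.

If $x>m$, then \eqref{eq:ST}, \eqref{eq:IP} and (a)--(c) give \eqref{eq:plus} in the sense of Abel. If $x<m$ and $x\notin\Z$, then by (d) the term $n=-m$ dominates along a sequence of $T$, and $S(T)$ is unbounded.

\textbf{Step 3: removing the principal part.} Write $\sum_{n<0}a(n)e^{-ns}=\sum_{j\ge0}\alpha_js^j$. Fix an integer $j_0>\max\{0,-\kappa\}$, and put
$$
P_0(s)=\sum_{j<j_0}\alpha_js^j,\qquad\beta(u)=\sum_{j\ge j_0}\frac{\alpha_jc^{\kappa+2j}u^{\kappa+j-1}}{\Gamma(\kappa+j)} .
$$
Termwise integration gives, for $\Re s>0$,
$$
\sum_{n<0}a(n)e^{-ns}=(c/s)^\kappa\int_0^\infty\beta(u)e^{-uc^2/s}du+P_0(s).
$$
This has the shape of \eqref{eq:rel}, so the computation of Step 1 yields
\begin{equation}\label{eq:S0}
c^\kappa\int_0^\infty\beta(u)\cJ_\nu(u,x)e^{-uc^2/T}du=\sum_{n<0}a(n)I_n(T)-I(P_0,T).
\end{equation}
Put $n_+=\max\{n,0\}$ and
$$
\Phi(t)=c^\kappa\sum_nb(n)\cJ_\nu(n,x)e^{-tn_+}-c^\kappa\int_0^\infty\beta(u)\cJ_\nu(u,x)e^{-tu}du .
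$$
Subtracting \eqref{eq:S0} from \eqref{eq:ST} removes all $I_n$ with $n<0$. So, whether or not $x>m$,
$$
\Phi(0^+)=\sum_{0\le n<x}a(n)\frac{(x-n)^\rho}{\Gamma(\rho+1)}-[P]_\rho(x)+[P_0]_\rho(x).
$$
The function $\Phi$ is bounded and continuous. By Lemma~\ref{lem:sub} and Fubini's theorem, the Lindel\"of means of the series in \eqref{eq:plus} equal $\Phi(0^+)+\Lambda_\delta(x)+o(1)$, where
$$
\Lambda_\delta(x)=c^\kappa\int_0^\infty\beta(u)\cJ_\nu(u,x)e^{-\delta\lambda(u)}du .
$$
It remains to prove, for every $x>0$, that
\begin{equation}\label{eq:Lam}
\lim_{\delta\to0^+}\Lambda_\delta(x)=\sum_{n<0}a(n)\frac{(x-n)^\rho}{\Gamma(\rho+1)}-[P_0]_\rho(x).
\end{equation}

\textbf{Step 4: proof of \eqref{eq:Lam}.} For $x>m$ it follows from \eqref{eq:S0}, (c) and Lemma~\ref{lem:sub}. Its right side is real-analytic on $(0,\infty)$. So it suffices to show that the limit exists and is real-analytic there. This is clear for the range $u\le1$ of the integral. In the range $u\ge1$, put $u=v^2$ and use \eqref{eq:Hankel}. Up to a constant we obtain
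$$
x^{\nu/2}\sum_\pm\int_1^\infty\beta(v^2)v^{1-\nu}h_\nu^\pm(2cv\sqrt x)\,e^{\pm2icv\sqrt x-\delta v\log(1+v)}\,dv .
$$
The function $\beta(v^2)$ is a finite linear combination of powers of $v$ and of products of $v^{\kappa-1}$ with modified Bessel functions of order $\kappa-1$ and argument $2cv\sqrt{|n|}$. Hence it is $O(|v|^Ce^{C\Re v})$ for $\Re v\ge1$. In the quadrant $\Re v\ge1$, $\pm\Im v\ge0$, the integrand is therefore
$$
\ll|v|^C\exp\Big((C-\delta\log|1+v|)\Re v-\big(2c\sqrt x-\tfrac\pi2\delta\big)|\Im v|\Big).
$$
For $0<\delta<c\sqrt x$ we may turn the path into the ray from $1$ to $1\pm i\infty$, and then let $\delta\to0$ under the integral sign. The resulting integrals converge locally uniformly for complex $x$ near the positive axis. They are therefore analytic in $x$.
\end{proof}

\subsection{Ces\`aro summation}
In this subsection the relation \eqref{eq:rel} is tempered. Let $M\gg1$ and $\sqrt M\ll Y\ll M$. We call a smooth function $w$ \emph{adapted} to $(M,Y)$ if it is supported in an interval of length $O(Y)$ on which $u\asymp M$, and $w^{(j)}\ll_jY^{-j}$ for all $j\ge0$. Fix $\theta\ge\frac\kappa2$ such that
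\begin{equation}\label{eq:Dhyp}
D^{(j)}(u)\ll_ju^{\theta-\frac12-j}\qquad(u\ge1,\ j\ge0).
\end{equation}
Every large $\theta$ has this property, by Lemma~\ref{lem:res}.

\begin{lemma}\label{lem:smooth}
Let $w$ be adapted to $(M,Y)$, and let $L>0$. Then
\begin{equation}\label{eq:mean}
\sum_nb(n)w(n)=\int D(u)w(u)\,du+O(M^{\frac\kappa2-\frac14}).
\end{equation}
Moreover, locally uniformly in $x>0$,
\begin{equation}\label{eq:twist}
\sum_nb(n)w(n)e^{\pm2ic\sqrt{nx}}\ll_LM^\theta\big(Y/\sqrt M\big)^{-L}+YM^{\frac\kappa2-\frac34}.
\end{equation}
On compact subsets of $(0,\infty)\setminus\Z$ the last term may be omitted.
\end{lemma}
\begin{proof}
Replacing $s$ by $c^2/s$ in \eqref{eq:rel} gives the modular relation
$$
B(s)=(c/s)^\kappa\big(A(c^2/s)-a(0)\big)+Q(s).
$$
Apply Proposition~\ref{prop:abel} to it at the point $u$, with $\rho$ an integer $j$ so large that the series converges absolutely. Multiply by $W^{(j+1)}(u)$, where $W\in C_c^\infty(0,\infty)$, and integrate by parts termwise. We obtain the Voronoi formula
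$$
\sum_nb(n)W(n)=\int D(u)W(u)\,du+c^\kappa\sum_{n\ge1}a(n)\int\cJ_{\kappa-1}(n,u)W(u)\,du .
$$
Put $Z=Y/\sqrt M$. For any adapted $w_0$, substituting $u=v^2$ and integrating by parts shows that
$$
\int w_0(u)e^{i\omega\sqrt u}du\ll_LY(1+|\omega|Z)^{-L}\qquad(\omega\in\R).
$$
Take $W(u)=w(u)e^{\pm2ic\sqrt{ux}}$ with $x\ge0$. By \eqref{eq:Hankel}, the series on the right is
$$
\ll YM^{\frac\kappa2-\frac34}\sum_{n\ge1}n^C\big(1+|\sqrt n-\sqrt x|Z\big)^{-L}.
$$
For large $L$ this is $O(YM^{\kappa/2-3/4})$. It is $O(M^{\kappa/2-1/4}Z^{1-L})$ if $x$ stays away from the positive integers. The case $x=0$ gives \eqref{eq:mean}. For $x>0$, the first integral is $O(M^\theta Z^{1-L})$ by \eqref{eq:Dhyp}, and \eqref{eq:twist} follows.
\end{proof}

\begin{proposition}\label{prop:ces}
Let $K$ oscillate with order $\gamma$, let $r\ge0$, and consider the series $\sum_{n\ge1}b(n)K(n,x)$.
\begin{enumerate}
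\item Suppose that \eqref{eq:short} holds and $\gamma+\frac r2>\theta$. Then the series is summable $(C,r)$, locally uniformly on $(0,\infty)\setminus\Z$. If also $\gamma>\frac\kappa2+\frac14$, this holds locally uniformly on $(0,\infty)$.
\item Suppose that $u^{1/2-\theta}D(u)$ tends to a nonzero limit and $\gamma+\frac r2\le\theta$. Then the series is not summable $(C,r)$ for any $x>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Fix a smooth function $\varphi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\varphi_1(t)=\varphi(t)-\varphi(2t)$. Split
$$
\sum_{1\le n<M}b(n)K(n,x)(1-n/M)^r
$$
into two parts by the weights $\varphi(4n/M)$ and $1-\varphi(4n/M)$. Terms in braces below are needed only when $x$ may approach an integer.

In the first part insert $1=\sum_U\varphi_1(n/U)$, where $U=1,2,4,\dots$. After extracting $U^{-\gamma}e^{\pm2ic\sqrt{nx}}$, each piece has a weight adapted to $(U,U)$, uniformly in $M$. By \eqref{eq:twist} it is $O(U^{-1}+\{U^{\kappa/2+1/4-\gamma}\})$. Each piece converges as $M\to\infty$, and these bounds are summable over $U$. So the first part converges, locally uniformly in $x$.

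In the second part insert
$$
1=\varphi\Big(\frac{M-n}{\sqrt M}\Big)+\sum_Y\varphi_1\Big(\frac{M-n}Y\Big),\qquad Y=2\sqrt M,\ 4\sqrt M,\ \dots.
$$
Only $Y\le2M$ occur. The weight of the piece indexed by $Y$ is $M^{-\gamma}(Y/M)^r$ times a function adapted to $(M,Y)$. By \eqref{eq:twist} with $L>r$, these pieces total $O(M^{\theta-\gamma-r/2}+\{M^{\kappa/2+1/4-\gamma}\})$. In the remaining piece we have $M-2\sqrt M\le n<M$, and the factor multiplying $b(n)$ has supremum and total variation $O(M^{-\gamma-r/2})$. By \eqref{eq:short} and partial summation, that piece is $O(M^{\theta-\gamma-r/2+\varepsilon})$. So the second part tends to $0$.

(2) Fix $x$. We have $K(u,x)=u^{-\gamma}(C_0\cos(2c\sqrt{ux}+\phi_0)+o(1))$ with $C_0\ne0$. So there are $\eta\in(0,1]$ and arbitrarily large $M$ such that
\begin{equation}\label{eq:good}
|K(u,x)|\gg M^{-\gamma}\qquad(M\le u\le M+\eta\sqrt M).
\end{equation}
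On these intervals $\partial_u^jK\ll M^{-\gamma-j/2}$. Let $w_0\ge0$ be smooth, nonzero and supported in $[0,\eta]$. If the series is summable $(C,r)$, then Lemma~\ref{lem:block} applies to the functions $M^{-\gamma}w_0(t)/K(M+t\sqrt M,x)$. Along our sequence of $M$ it gives
$$
\sum_nb(n)w_0\Big(\frac{n-M}{\sqrt M}\Big)=o(M^{\gamma+r/2})=o(M^\theta).
$$
By \eqref{eq:mean}, however, this sum is asymptotic to a nonzero multiple of $M^\theta$.
\end{proof}

\section{The summation formula and its exact range}\label{sec:main}
Let $S^+$ and $S^-$ be the two series on the right of \eqref{eq:main}. We call a pair $(\rho,x)\in\R\times(0,\infty)$ \emph{admissible} if $x\notin\Z$ or $\rho>\max\{0,-k\}$. This excludes only the points where a kernel $G^\pm_\rho(n,\cdot)$ may be singular or discontinuous.

\subsection{Forms of exponential growth}
\begin{theorem}\label{thm:all}
Let $f\in H_k(N,\chi)$ have a pole of order $m\ge0$ at $\infty$.
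\begin{enumerate}
\item For every admissible $(\rho,x)$, both $S^+$ and $S^-$ are Lindel\"of summable, and \eqref{eq:main} holds.
\item If moreover $x>m$, both series are Abel summable. If $x<m$ and $x\notin\Z$, then $S^-$ is Abel summable and $S^+$ is not.
\item If $f\notin H_k^{\rm Eis}(N,\chi)$, then for every $\rho$ and almost every $x$, the series $S^+$ is not Ces\`aro summable of any order.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $P$ be as in \eqref{eq:P}. Propositions~\ref{prop:rel}(2) and~\ref{prop:abel} give
\begin{equation}\label{eq:Splus}
S^+=\sum_{n<x}a^+(n)G^+_\rho(n,x)-[P]_\rho(x),
\end{equation}
together with the assertions about $S^+$ in (1) and (2). To finish the proof of these two parts, we show that
\begin{equation}\label{eq:Sminus}
S^-=\sum_{0\le n<x}a^-(n)G^-_\rho(n,x)+[P]_\rho(x)
\end{equation}
in the sense $(C,r)$, for $r$ large in terms of $\rho$.

Suppose first that $\rho$ is large. Since $|\cJ_\nu(u,x)|\le(x/c^2u)^{\nu/2}$ for $\nu\ge0$ and $u>0$, both sides are continuous functions of polynomial growth in $x$, and their Laplace transforms may be computed termwise. By the definitions of the kernels and Lemma~\ref{lem:res}, the transforms are
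$$
s^{-\rho-1}i^k(c/s)^kE_g(c^2/s,c^2/s)\qquad\text{and}\qquad s^{-\rho-1}\big(E_f(s,s)+P(s)\big).
$$
They agree by \eqref{eq:P} with $u=s$. This proves \eqref{eq:Sminus} for large $\rho$.

Now let $\rho$ be arbitrary, and choose $j\in\mathbb N$ so that $\rho+j$ is large. Write
\begin{equation}\label{eq:rewrite}
b^-(n)K^-_\rho(n,x)=b_1(n)\cdot n^{k-1}K_\rho^-(n,x)\qquad(n\ge1).
\end{equation}
Apply Proposition~\ref{prop:ces}(1) to the relation in Proposition~\ref{prop:rel}(1), with $\theta$ and then $r$ large. By Lemma~\ref{lem:osc}, the $(C,r)$ means of the series with parameters $\rho,\rho+1,\dots,\rho+j$ converge locally uniformly off the integers. Each of these means is the derivative of the next. So \eqref{eq:Sminus} follows for $x\notin\Z$ by differentiating $j$ times.

Here $\kappa=2-k$ and $\gamma=\frac\rho2+\frac54$, so the condition $\gamma>\frac\kappa2+\frac14$ reads $\rho>-k$. Under this condition both sides of \eqref{eq:Sminus} are continuous on $(0,\infty)$, and the identity extends to integers $x$.

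For (3), the set of $x$ in a compact subinterval of $(0,\infty)$ with $|J_{\rho+k}(2c\sqrt{nx})|<n^{-3}$ has measure $O(n^{-2})$, by \eqref{eq:Hankel}. By the Borel--Cantelli lemma, almost every $x$ lies in only finitely many of these sets. If $S^+$ is Ces\`aro summable at such an $x$, then its terms, and hence the $b^+(n)$, are polynomially bounded. Then $g(\tau)\ll y^{-C}$ for $y\le1$. Every cusp is equivalent to a rational number, so $g$ and $f$ have polynomial growth.
\end{proof}

\subsection{Forms of polynomial growth}
The \emph{dominant constant term} of $f$ is $a_0=a^+(0)$ if $k\ge1$, and $a_0=a^-(0)$ if $k<1$. Recall $\rho_k$ from \eqref{eq:rhok}.

\begin{theorem}\label{thm:range}
Let $f\in H_k^{\rm Eis}(N,\chi)$, let $(\rho,x)$ be admissible, and let $r\ge0$.
\begin{enumerate}
\item If $a_0\ne0$, then $S^+$ and $S^-$ are both summable $(C,r)$ if and only if $\rho+r>\rho_k$.
\item If $a_0=0$, both are summable $(C,r)$ when $\rho+r>\rho_k-\min\{1,|k-1|\}$.
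\item If $a_0=0$, $k\le0$ and $f$ is not constant, both converge if and only if $\rho>\rho_k-1=-\frac12-2k$.
\end{enumerate}
Whenever both series are summable, \eqref{eq:main} holds. The conditions in \textup{(1)} and \textup{(3)} are necessary at every $x>0$, admissible or not.
\end{theorem}
\begin{proof}
The values of the sums are given by Theorem~\ref{thm:all}, so only summability is at issue. Put $\mu=\max\{k-1,0\}$. Let $\theta=\mu+\frac12$ if $a_0\ne0$, and $\theta=\max\{\mu,\frac k2\}$ if $a_0=0$.

We claim that $b^+(n)$ satisfies \eqref{eq:short} and \eqref{eq:Dhyp} with exponent $\theta$, and that $b_1(n)$ satisfies them with exponent $\theta_1=\theta+1-k$. Note that $\theta_1$ is given by the same formula as $\theta$, with $k$ replaced by $2-k$.

For \eqref{eq:short}, apply Lemma~\ref{lem:short} to $g$ and $\xi_kg$. Their behaviour at the cusp $0$ is that of $f$ and $\xi_kf$ at $\infty$, where
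$$
y^{\frac k2}|f|\ll1+|a^+(0)|y^{\frac k2}+|a^-(0)|y^{1-\frac k2},\qquad y^{1-\frac k2}|\xi_kf|\ll1+|a^-(0)|y^{1-\frac k2}.
$$
Both bounds are $O(y^{1/2})$ if $a_0=0$, as the lemma then requires. For $b^+(n)$, condition \eqref{eq:Dhyp} follows from Proposition~\ref{prop:rel}(3). For $b_1(n)$ it holds because the density is $c^{2-k}a_1(0)u^{1-k}/\Gamma(2-k)$. This proves the claim.

By Lemma~\ref{lem:osc} and Proposition~\ref{prop:ces}(1), the series $S^+$ and $S^-$ are summable $(C,r)$ if, respectively,
\begin{equation}\label{eq:two}
\rho+r>2\theta-k-\tfrac12\qquad\text{and}\qquad\rho+r>2\theta-2k-\tfrac12 .
\end{equation}
At integers $x$ the additional conditions are $\rho>0$ and $\rho>-k$, which hold by admissibility. We have $2\theta-k=|k-1|$ if $a_0\ne0$, and $2\theta-k=|k-1|-\min\{1,|k-1|\}$ otherwise. Since $\rho_k=|k-1|-\frac12+\max\{0,-k\}$, this proves all the sufficiency statements.

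Suppose that $a_0\ne0$. The formulas for the densities show that Proposition~\ref{prop:ces}(2) applies to $S^+$, and also to $S^-$ when $k<1$. So the first condition in \eqref{eq:two} is necessary, and so is the second when $k<1$. For $k\ge1$ the first implies the second. This proves (1).

Finally, assume the hypotheses of (3), and put $\kappa=2-k\ge2$. The form $\xi_kg$ is not cuspidal. Otherwise the invariant differential $g\,\xi_kg\,d\tau$ would decay exponentially at every cusp. By Stokes' theorem, as in \cite[\S3]{BF}, the Petersson norm of $\xi_kg$ would then vanish. So $g$ would be a holomorphic modular form of weight $k\le0$, and hence constant.

The holomorphic modular form $\sum b_1(n)q^n$ therefore has a nonzero constant term at some cusp $\alpha\in\mathbb Q$. Its expansion there, evaluated at $\alpha+is/2\pi$, reads
$$
\sum_{n\ge0}b_1(n)e^{2\pi in\alpha}e^{-ns}=(c_1/s)^\kappa\sum_{n\ge0}a'(n)e^{-nc_1^2/s},
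$$
with $c_1>0$, with $a'(n)$ polynomially bounded, and with $a'(0)\ne0$. This is a tempered modular relation with parameter $c_1$, whose density is a nonzero multiple of $u^{\kappa-1}$. By \eqref{eq:mean}, for fixed $\eta>0$ and all large $M$, the interval $[M,M+\eta\sqrt M]$ contains an $n$ with $|b_1(n)|\gg M^{\kappa-1}$. Choose $\eta$ and $M$ as in \eqref{eq:good}, for the kernel $u^{k-1}K^-_\rho(u,x)$. The corresponding term \eqref{eq:rewrite} has size $\gg M^{\kappa-1-\rho/2-5/4}$. If $\rho\le-\frac12-2k$, this does not tend to $0$, and $S^-$ diverges.
\end{proof}

\begin{remark}\label{rem:open}
We do not claim that \textup{(2)} is sharp for $k>0$. Suppose that a series $\sum b(n)K(n,x)$ converges uniformly on an interval of values of $x$. For each large $M$, some $x$ in the interval satisfies \eqref{eq:good}. Partial summation then gives \eqref{eq:short} with $\theta=\gamma$. The true range thus depends on the best exponent in \eqref{eq:short}. For example, let $\vartheta=\sum_{n\in\Z}q^{n^2}$ and $f=\vartheta(\tau)^2-\vartheta(2\tau)^2$, with $N=8$. Then $b^+(n)$ is a multiple of $r_2(n)-2r_2(n/2)$, and finding this exponent is a form of the Gauss circle problem.
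\end{remark}

\section{Applications}\label{sec:appl}
\subsection{Hurwitz class numbers}
We prove the first theorem of the introduction. Zagier's series $\mathcal H\in H_{3/2}^{\rm Eis}(4,1)$ has $a^+(n)=H(n)$, $a^-(0)=1/8\pi$, and $a^-(n^2)=n/4\sqrt\pi$ for $n\ge1$; the other $a^-(n)$ vanish \cite{Za}. Thus $c=\pi$ and
$$
A_1(t)=\frac1{8\sqrt\pi}\sum_{n\in\Z}e^{-n^2t}.
$$
By Proposition~\ref{prop:rel}(1) and Jacobi's inversion formula, $i^{3/2}b^-(n)=-a^-(n)$ for all $n\ge0$. (For $n=0$ this corrects the value in \cite[\S6.1]{BDGRT}.)

The operator $U_4$ doubles the nonholomorphic part of $\mathcal H$. Hence $i^{3/2}\mathcal H|w_4+\frac12\mathcal H|U_4$ lies in $M_{3/2}(4)=\mathbb C\vartheta^3$. Its constant term is $0$, because $i^{3/2}b^+(0)=\frac1{24}$ \cite[\S6.1]{BDGRT}. Therefore
$$
i^{3/2}b^+(n)=-\tfrac12H(4n).
$$
Next let $u\to0$ in \eqref{eq:P}. Since $\sum_{n\in\Z}(v+n^2)^{-1}=\pi v^{-1/2}\coth(\pi\sqrt v)$, we find that
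$$
P(s)=-\int_0^\infty(s+t)^{-3/2}A_1(t)\,dt=-\frac14\int_0^\infty e^{-sv}\coth(\pi\sqrt v)\,dv .
$$
By Lemma~\ref{lem:res}, $-[P]_\rho(x)$ is the integral term in \eqref{eq:Hur} for large $\rho$. By differentiation the same is true for all $\rho>-1$. So \eqref{eq:Hur} is \eqref{eq:Splus}. Since $a_0=-\frac1{12}\ne0$, the first condition in \eqref{eq:two} is necessary and sufficient, and it reads $\rho+r>0$. This proves the theorem.

Theorem~\ref{thm:range} gives the same criterion for every real $\rho$. For $\rho>1$, the series in \eqref{eq:Hur} converges absolutely and is $O(x^{(\rho+1)/2})$. With the integral as a secondary term, this replaces the error $O(x^{\rho+1+\varepsilon})$ in \cite[Theorem 6.4]{BDGRT}.

\subsection{Eisenstein series of negative half-integral weight}
For odd $\ell\ge5$, an Eisenstein series of weight $k=2-\frac\ell2$ with $a^-(0)=1$ is considered in \cite[\S6.2]{BDGRT}. Its coefficients involve quadratic Dirichlet $L$-values at $\frac{\ell-1}2$, and its summation formula is proved there for $\rho>\ell-\frac32$. By Theorem~\ref{thm:range}, the formula holds with convergent series if and only if $\rho>\ell-\frac72$.

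\subsection{Partitions and mock theta functions}
The form $f(\tau)=\eta(24\tau)^{-1}=\sum_{n\ge0}p(n)q^{24n-1}$ is weakly holomorphic of weight $-\frac12$ and level $576$. Here $m=1$ and $c=\frac\pi{12}$. The transformation law of the Dedekind eta function gives $i^kg=f$ and $P=0$. By \eqref{eq:J},
$$
K_0^+(n,x)=\frac{\cos(2c\sqrt{nx})}{\sqrt{\pi cx}} .
$$
So Theorem~\ref{thm:all}(2) gives \eqref{eq:part} and the second theorem of the introduction.

By the work of Zwegers \cite{Zw} (see also \cite{BFOR}), Ramanujan's mock theta functions become holomorphic parts of harmonic Maass forms of weight $\frac12$ after rescaling $\tau$ and multiplying by a power of $q$. Their shadows are unary theta series. Theorem~\ref{thm:all} therefore gives a summation formula for each of them, for every real $\rho$.

\end{document}
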